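\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\Age}{\operatorname{Age}_{cl}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Flim}{Flim}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}

\title[Guarded Fra\"iss\'e Bochner spaces]{Guarded Fra\"iss\'e Bochner spaces and isometry classes of low complexity}
\author{Claude}
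\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B04, 46E40, 03E15, 03C66}
\keywords{Banach spaces, Fra\"iss\'e limit, mixed norms, Borel complexity}

\begin{abstract}
C\'uth, de Rancourt and Doucha showed that a separable Banach space has a $G_\delta$ isometry class exactly when it is guarded Fra\"iss\'e, and determined when $L_p(L_q)$ is such a space. We extend their classification to all iterated spaces $L_{p_1}(L_{p_2}(\cdots L_{p_n}))$ and to all spaces $L_p(E)$ with $E$ finite-dimensional, computing the Fra\"iss\'e limit in every case. We sharpen their characterization by proving that $\ell_2$ is the only infinite-dimensional space with an $F_\sigma$ isometry class. We also construct a guarded Fra\"iss\'e space which is not cofinally Fra\"iss\'e, and a space whose closed age fails the guarded amalgamation property.
\end{abstract}
\maketitle

\section{Introduction}

How hard is it to describe a Banach space up to isometry? The Polish spaces of separable Banach spaces of C\'uth, Dole\v zal, Doucha and Kurka \cite{CDDK} turn this into a question about Borel complexity. Among infinite-dimensional spaces only $\ell_2$ has a closed isometry class, while the spaces $L_p$ and the Gurari\u{\i} space have $G_\delta$ classes \cite{CDDK,CDDK23}. C\'uth, de Rancourt and Doucha \cite{CRD} found the reason for the latter fact. The class of $X$ is $G_\delta$ if and only if $X$ is \emph{guarded Fra\"iss\'e}, a homogeneity property weaker than the one studied by Ferenczi, Lopez-Abad, Mbombo and Todorcevic \cite{FLMT}.

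Deciding whether a given space has this property is another matter. It is proved in \cite{CRD} that for $p\ne q$ the space $L_p(L_q)$ has it unless $q=2$ or $p<q<2$. The proof rests on theorems of Raynaud and Tursi about finite-dimensional sublattices of $L_p(L_q)$, and the spaces $L_p(L_q(L_r))$ and $L_p(E)$ were left as Problem~1 of that paper. Since then, de Rancourt and Fakhoury \cite{RF} have found guarded Fra\"iss\'e Orlicz sequence spaces, answering its Questions 5 and 6. In the present paper we
\begin{enumerate}
\item classify the guarded Fra\"iss\'e iterated Lebesgue spaces, for any number of exponents (Theorem~\ref{thm:words}), and the guarded Fra\"iss\'e spaces $L_p(E)$ (Theorem~\ref{thm:fd});
\item show that no infinite-dimensional space other than $\ell_2$ has an $F_\sigma$ isometry class, so that the complexity $G_\delta$ in the theorem of \cite{CRD} is exact for all the others (Theorem~\ref{thm:Fsigma});
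\item answer Questions 2 and 3 of \cite{CRD}, by renormings of $\ell_2$ (Theorem~\ref{thm:renorm}).
\end{enumerate}
The results and the methods are presented in Section~\ref{sec:results}. Part~1 treats Bochner spaces, and Part~2 treats the last two items.

\section{Notation and preliminaries}

Banach spaces are real and, apart from one ultrapower, separable. Exponents lie in $[1,\infty)$. We write $\Emb(X,Y)$ for the set of linear isometric embeddings and $\Iso(X)$ for the isometry group, both with the strong operator topology. The set $\Emb_\delta(X,Y)$ consists of the operators with $e^{-\delta}\|x\|\le\|Tx\|\le e^\delta\|x\|$. The \emph{closed age} $\Age(X)$ is the class of finite-dimensional spaces finitely representable in $X$.

\subsection{Guarded Fra\"iss\'e spaces}
The space $\mathcal B$ of \cite{CDDK} consists of the norms on $c_{00}$, with pointwise convergence on rational vectors; a norm codes its completion. The larger space $\mathcal P_\infty$ consists of the seminorms coding infinite-dimensional spaces. The \emph{isometry class} of $X$ is the set of its codes in either space.

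\begin{definition}[\cite{CRD}]
A space $X$ is \emph{guarded Fra\"iss\'e} if it satisfies the following equivalent conditions, where $E\subseteq X$ ranges over finite-dimensional subspaces and $\eps$ over positive numbers.
\begin{enumerate}[label=(G\arabic*)]
\item For all $E,\eps$ there are $\delta>0$ and a finite-dimensional $F$ with $E\subseteq F\subseteq X$ such that each $\psi\in\Emb_\delta(F,X)$ satisfies $\|(\psi-g)|_E\|<\eps$ for some $g\in\Iso(X)$.
\item For all $E,\eps$ there are $F\in\Age(X)$, $\phi\in\Emb_\eps(E,F)$ and $\delta>0$ such that, whenever $G\in\Age(X)$, $\psi\in\Emb_\delta(F,G)$ and $\eta>0$, some $\iota\in\Emb_\eta(G,X)$ satisfies $\|\iota\psi\phi-\Id_E\|<\eps$.
\end{enumerate}
\end{definition}

A family of finite-dimensional subspaces is \emph{cofinal} if each finite-dimensional subspace is almost contained in one of its members, to any precision. The space $X$ is \emph{cofinally Fra\"iss\'e} if, for every $\eps$, there are cofinally many $F$ such that $\Iso(X)$ acts $\eps$-transitively on $\Emb_\delta(F,X)$ for some $\delta>0$. Such spaces are guarded Fra\"iss\'e.

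A class $\mathcal K$ has the \emph{guarded amalgamation property} (GAP) if for all $E\in\mathcal K$ and $\eps>0$ there are $F\in\mathcal K$, $\phi\in\Emb_\eps(E,F)$ and $\delta>0$ as follows: given $G_j\in\mathcal K$ and $\psi_j\in\Emb_\delta(F,G_j)$ for $j=1,2$, there are $K\in\mathcal K$ and $\iota_j\in\Emb(G_j,K)$ with $\|\iota_1\psi_1\phi-\iota_2\psi_2\phi\|<\eps$.

A group $H\le\Iso(X)$ is \emph{approximately oligomorphic} if every power $B_X^k$ of the unit ball is totally bounded modulo $H$. An infinite-dimensional $X$ is \emph{$\omega$-categorical} if $\Iso(X)$ has this property.

\begin{theorem}[{\cite[Theorems 3.4, 3.9, 9.4, 9.5 and 9.9]{CRD}}]\label{thm:CRD}
Let $X$ be infinite-dimensional.
\begin{enumerate}
\item The isometry class of $X$ is $G_\delta$ if and only if $X$ is guarded Fra\"iss\'e.
\item $\Age(X)$ has (GAP) if and only if it is the closed age of a guarded Fra\"iss\'e space. That space is unique up to isometry and is denoted by $\Flim(X)$.
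\item If $X$ is $\omega$-categorical, then $\Flim(X)$ exists and is $\omega$-categorical, and every separable space finitely representable in $X$ embeds isometrically in $X$.
\item If $X$ is $\omega$-categorical and, for a cofinal family of subspaces $F$, the group $\Iso(X)$ acts $\eta$-transitively on $\Emb(F,X)$ for every $\eta>0$, then $X$ is cofinally Fra\"iss\'e.
\end{enumerate}
\end{theorem}

\subsection{Bochner spaces}
We write $L_p(W)=L_p([0,1];W)$ and identify $L_p(L_p(W))$ with $L_p(W)$. For $x\in L_p(W)$, let $|x|\in L_p$ be the function $t\mapsto\|x(t)\|$. Vectors $x,y$ are \emph{disjoint}, written $x\perp y$, if $|x||y|=0$. Thus disjointness always refers to the outermost variable. Relations between functions are meant almost everywhere.

Let $T:V\to L_p(W)$ be an operator, and let $V_0\subseteq V$ be a dense subspace of countable dimension. Choosing representatives on a basis gives linear \emph{fibre maps} $T_t:V_0\to W$ with $Tx(t)=T_tx$. We call $T$ \emph{conformal} if $|Tx|=\|x\|f$ for a fixed $f\in L_p$ and all $x$. In that case, by considering rational combinations of the basis, almost every $T_t$ extends to $V$ as $f(t)$ times an isometric embedding.

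A seminorm $\rho$ on $\R^2$ is \emph{absolute} if $\rho(a,b)=\rho(|a|,|b|)$. If it is a norm, $Y\oplus_\rho Y$ is $Y\times Y$ normed by $\rho(\|y_1\|,\|y_2\|)$. Otherwise $\rho$ depends on only one of its variables.

\section{Definitions and presentation of the results}\label{sec:results}

\begin{definition}
A \emph{word} is a finite sequence $\bp=(p_1,\dots,p_n)$ of exponents with $p_i\neq p_{i+1}$. Put $X_\emptyset=\R$ and $X_{(p,\bw)}=L_p(X_\bw)$. The letter $p_i$, where $i\ge2$, is \emph{superfluous} if
\begin{itemize}
\item $i<n$ and $p_{i-1}<p_i<p_{i+1}$, or
\item $i=n$, and either $p_n=2$ or $p_{n-1}<p_n<2$.
\end{itemize}
A word without superfluous letters is \emph{reduced}.
\end{definition}

\begin{theorem}\label{thm:words}
Let $\bp$ be a nonempty word.
\begin{enumerate}
\item $X_\bp$ is guarded Fra\"iss\'e, that is, has a $G_\delta$ isometry class, if and only if $\bp$ is reduced.
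\item $\Flim(X_\bp)=X_{\bp^*}$, where $\bp^*$ is obtained by deleting superfluous letters, one at a time, until none is left.
\item Distinct reduced words give spaces with distinct closed ages.
\end{enumerate}
\end{theorem}

For $n=2$, parts (1) and (2) are \cite[Theorem 10.1 and Corollary 10.2]{CRD}. For $n=3$, the space $L_p(L_q(L_r))$ is guarded Fra\"iss\'e unless $p<q<r$, or $q<r<2$, or $r=2$.

It is tentatively conjectured in \cite[Section 11]{CRD} that $L_p(X)$ is guarded Fra\"iss\'e whenever $X$ is, provided the age of $L_p(X)$ differs from those of $L_p$ and $X$. Theorem~\ref{thm:words} disproves this. Take $p=1$ and $X=L_3(L_4)$: the word $(1,3,4)$ reduces to $(1,4)$, which is neither $(1)$ nor $(3,4)$.

\begin{theorem}\label{thm:fd}
Let $E\ne\{0\}$ be finite-dimensional, and let $F\subseteq E$ be a subspace of least dimension such that $E$ embeds isometrically in $L_p(F)$.
\begin{enumerate}
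\item $L_p(F)$ is cofinally Fra\"iss\'e, and $\Flim(L_p(E))=L_p(F)$.
\item One can write $F=F_1\oplus_p\dots\oplus_pF_k$, with the $F_i$ pairwise non-isometric and none of them a nontrivial $\ell_p$-sum, in such a way that $L_p(E)$ is guarded Fra\"iss\'e if and only if $E$ is an $\ell_p$-sum of copies of the $F_i$.
\end{enumerate}
\end{theorem}

In particular, if $E$ is not a nontrivial $\ell_p$-sum, then $L_p(E)$ is guarded Fra\"iss\'e exactly when $E$ does not embed isometrically in $L_p(E')$ for any proper subspace $E'\subset E$. Theorems~\ref{thm:words} and~\ref{thm:fd} settle both families named in \cite[Problem 1]{CRD}.

The next result closes the gap at the second Borel level that is pointed out in the introduction of \cite{CRD}.

\begin{theorem}\label{thm:Fsigma}
An infinite-dimensional space whose isometry class is $F_\sigma$ in $\mathcal B$ or in $\mathcal P_\infty$ is isometric to $\ell_2$. Hence every other infinite-dimensional guarded Fra\"iss\'e space has a $G_\delta$-complete isometry class.
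\end{theorem}

\begin{theorem}\label{thm:renorm}
For every $\eta>0$, each of the following occurs for some space $X$ that is $(1+\eta)$-isomorphic to $\ell_2$.
\begin{enumerate}
\item $X$ is cofinally Fra\"iss\'e and is not a Hilbert space.
\item $X$ is guarded Fra\"iss\'e but not cofinally Fra\"iss\'e.
\item $\Age(X)$ fails (GAP).
\end{enumerate}
\end{theorem}

Parts (2) and (3) answer Questions 2 and 3 of \cite{CRD}; see \cite{KKKP} for discrete counterparts of (2). Together, the three parts show that the answer to its Question 4, on near Hilbert spaces, does depend on the space.

We now describe the proof of Theorem~\ref{thm:words} and the origin of its ingredients. We never classify the embeddings of finite-dimensional sublattices. Instead we show that it suffices to understand those self-embeddings of $X_\bp$ whose pointwise norms are invariant in distribution under a large group. This reduction is a metric version of the method of canonical functions for $\omega$-categorical structures (see Bodirsky--Pinsker \cite{BP}), and it relies on the extreme amenability theorems of Giordano--Pestov \cite{GP}. For an invariant embedding, the Efron--Stein inequality for self-bounding functions \cite[Chapter 3]{BLM} then forces conformality, provided that a maximal function is small. A descent in the word supplies this smallness, by an averaging argument of Kwapie\'n and Sch\"utt \cite{KS}. In the opposite direction, superfluous letters are removed by the classical embeddings given by stable laws \cite{BDK}, used for mixed norms by Raynaud \cite{Ray}. Detecting disjointness by second derivatives, as we do twice, is also a known technique; see \cite{RF} and its references.

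\part{Lebesgue--Bochner spaces}

\section{Invariant embeddings}

Let $H\le\Iso(W)$ contain $-\Id$. We denote by $H[p]\le\Iso(L_p(W))$ the group generated by
\begin{itemize}
\item the operators $x\mapsto (d(\lambda\circ\tau)/d\lambda)^{1/p}\,x\circ\tau$, where $\tau$ is a nonsingular automorphism of $([0,1],\lambda)$;
\item the \emph{multipliers} $x\mapsto h(\cdot)x(\cdot)$, where $h:[0,1]\to H$ is measurable with finite range.
\end{itemize}
Put $G_\emptyset=\{\pm1\}$ and $G_{(p,\bw)}=G_\bw[p]$. Call a nonempty word \emph{good} if it is reduced and its last letter is not $2$. The only nonempty reduced word that is not good is $(2)$, and nonempty final segments of good words are good.

Recall that a topological group is \emph{extremely amenable} if each of its continuous actions on a nonempty compact space has a fixed point. By \cite{GP}, this holds for $\Iso(L_p)$, $p\neq2$, and for the group of nonsingular automorphisms in the weak topology, which is the strong operator topology of its action on $L_p$. Part (3) below was announced, for $H=\Iso(W)$, by Ferenczi and Lopez-Abad (see \cite[Section 11]{CRD}).

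\begin{lemma}\label{lem:groups}
\begin{enumerate}
\item If $(u_i)$ and $(v_i)$ are $k$-tuples of disjoint unit vectors of $L_p$, there are $g_n\in H[p]$ with $g_n(u_i\otimes w)\to v_i\otimes w$ for all $i$ and all $w\in W$.
\item For nonempty $\bp$, all $k$-tuples of disjoint unit vectors of $X_\bp$ have the same $G_\bp$-orbit closure.
\item If $H$ is approximately oligomorphic, so is $H[p]$. In particular, the spaces $X_\bp$, $\bp\neq\emptyset$, and $L_p(E)$, $0<\dim E<\infty$, are $\omega$-categorical.
\item If $\bp$ is good, then $G_\bp$ is extremely amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After a small perturbation, the supports of neither tuple cover $[0,1]$. The isomorphism theorem for atomless measure spaces then gives a nonsingular automorphism carrying each $|u_i|$ to $|v_i|$. Multipliers correct the signs.

(2) Let $X_\bp=L_p(X_\bw)$ and fix a unit vector $w\in X_\bw$. By induction, $G_\bw$ has dense orbits on the unit sphere. Approximating by simple functions, we move a disjoint tuple $(x_i)$ close to $(|x_i|\otimes w)$ by a multiplier. Now apply (1).

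(3) Regard a tuple in the unit ball as an element $x\in L_p(W^k)$ of norm at most $k$. Choose a finite subset $D$ of the sphere of $W^k$ such that $HD$ is $\eps$-dense in that sphere. A multiplier moves $x$ to within $(k+1)\eps$ of some $\sum_{d\in D}f_d\otimes d$, with disjoint $f_d$ of norm at most $k$. By (1), this sum can be moved arbitrarily close to the compact set $\{\sum_d c_du_d\otimes d:0\le c_d\le k\}$, where the $u_d$ are fixed disjoint unit vectors.

(4) For $p\ne2$ we have $G_{(p)}=\Iso(L_p)$ by the Banach--Lamperti theorem \cite{Lam}. Suppose that $H$ is extremely amenable and that $H[p]$ acts on a compact space. The multipliers form a normal subgroup, which is a directed union of continuous images of the extremely amenable groups $H^k$. Its set of fixed points is therefore nonempty and compact. The nonsingular automorphisms preserve this set, so they fix one of its points.
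\end{proof}

\begin{definition}
Let $H\le\Iso(V)$. An operator $T:V\to L_p(W)$ is \emph{$H$-invariant} if, for each $k$ and each continuous, positively $p$-homogeneous $\varphi:[0,\infty)^k\to\R$, the quantity
\begin{equation}\label{eq:inv}
\int_0^1\varphi(|Tx_1|,\dots,|Tx_k|)
\end{equation}
is unchanged when $(x_i)$ is replaced by $(hx_i)$, $h\in H$. If $V=X_\bv$ or $V=X_\bv\oplus_\rho X_\bv$, then \emph{invariant} refers to $G_\bv$ or $G_\bv\times G_\bv$, respectively.
\end{definition}

The integral \eqref{eq:inv} is continuous in $(Tx_1,\dots,Tx_k)$, so it is constant on orbit closures. In particular, the relations $|Tx|=|Ty|$ and $Tx\perp Ty$ depend only on the orbit closure of $(x,y)$.

\begin{lemma}\label{lem:onepair}
Let $\bv\neq\emptyset$ and let $T\in\Emb(X_\bv,L_p(W))$ be invariant. If $|Tx|=|Ty|$ for one pair of disjoint unit vectors, then $T$ is conformal.
\end{lemma}

\begin{proof}
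The equality holds for all such pairs by Lemma~\ref{lem:groups}(2). Unit vectors vanishing on a set of positive measure are dense in the sphere. Any two of them, $x$ and $y$, are linked by a chain of unit vectors $x\perp x'\perp y'\perp y$.
\end{proof}

\begin{lemma}\label{lem:canon}
Let $\bp\ne\emptyset$, let $H\le\Iso(V)$ be extremely amenable, and let $T\in\Emb(V,X_\bp)$. There are $g_n\in G_\bp$ and $h_n\in H$ such that $g_nTh_n$ converges to an $H$-invariant embedding.
\end{lemma}

\begin{proof}
Let $(v_i)$ be dense in $B_V$. The formula $d(S,S')=\sum_i2^{-i}\|Sv_i-S'v_i\|$ defines a complete, compatible, $G_\bp$-invariant metric on $\Emb(V,X_\bp)$. The metric space $Q$ of $G_\bp$-orbit closures is complete, and it is totally bounded by Lemma~\ref{lem:groups}(3). So $Q$ is compact.

For fixed $h\in H$, the map $S\mapsto Sh$ is uniformly continuous and commutes with $G_\bp$. Moreover $d(Sh,Sh')=\sum_i2^{-i}\|hv_i-h'v_i\|$. Hence $H$ acts continuously on $Q$, and the closure of the orbit of $[T]$ contains a fixed point $[T']$. Then $T'$ is a limit of the required form, and $T'h\in\overline{G_\bp T'}$ for all $h\in H$. Composing on the left with an element of $G_\bp$ does not change \eqref{eq:inv}, so $T'$ is $H$-invariant.
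\end{proof}

\begin{lemma}\label{lem:criterion}
\begin{enumerate}
\item If $X$ is guarded Fra\"iss\'e, then $\Iso(X)$ is dense in $\Emb(X,X)$.
\item Let $X$ be $\omega$-categorical. Suppose that, for each $T\in\Emb(X,X)$, the closure of $\Iso(X)\,T\,\Iso(X)$ meets the closure of $\Iso(X)$. Then $X$ is guarded Fra\"iss\'e.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from (G1). For (2), let $Z=\Flim(X)$. By Theorem~\ref{thm:CRD}(3), we may assume that $Z\subseteq X$, and there is $T\in\Emb(X,Z)$. Given $E$ and $\eps$, the hypothesis yields $g,h\in\Iso(X)$ with $\|(gTh-\Id)|_E\|<\eps/2$. Let $F,\phi,\delta$ be given by (G2) in $Z$ for $Th(E)$ and $\eps/2$. For any $G,\psi,\eta$, the resulting $\iota\in\Emb_\eta(G,Z)$ satisfies $\|g\iota\psi\phi Th|_E-\Id_E\|<\eps$. Thus $F$, $\phi Th|_E$ and $\delta$ witness (G2) in $X$.
\end{proof}

\section{A concentration argument}

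In this section $W$ is arbitrary, and $(\epsilon_j)$ denotes a sequence of independent random signs. We say that $T\in\Emb(V,L_p(W))$ satisfies $(\mathrm J_q)$ if there is $C$ such that
\[
\Big\|\max_{j\le m}|Ty_j|\Big\|_p\le Cm^{1/q}\qquad\text{for all $m$ and all unit vectors }y_1,\dots,y_m\in V.
\]
Note that $(\mathrm J_p)$ always holds.

\begin{proposition}\label{prop:conc}
Let $\bv$ be a good word with first letter $r$, and let $T\in\Emb(X_\bv,L_p(W))$ be invariant.
\begin{enumerate}
\item If $r>2$, or if $(\mathrm J_q)$ holds for some $q>r$, then $|T(x+y)|\ge|Tx|$ whenever $x\perp y$.
\item If $(\mathrm J_q)$ holds for some $q>r$, then $T$ is conformal.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $x\neq0$ and $\|y\|=1$. For a unit vector $z\perp x$, put $c(z)=(|Tx|-|T(x+z)|)_+$. By invariance,
\[
\kappa=\int|Tx|^{p-1}c(z)
\]
does not depend on $z$. It suffices to show that $\kappa=0$.

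Let $s=r$ if $r\ne2$, and let $s$ be the second letter of $\bv$ if $r=2$. Then $s\neq2$, and the vectors disjoint from $x$ contain a sequence $(y_j)$ isometrically equivalent to the basis of $\ell_s$. Fix $m$ and a point $t$. Choose a norming functional $w^*$ of $Tx(t)$, and put $a_j=w^*(Ty_j(t))$. At the point $t$, every unit vector $z=\sum_{j\le m}\alpha_jy_j$ satisfies
\begin{equation}\label{eq:sandwich}
c(z)\le\Big|\sum_j\alpha_ja_j\Big|\le|Tz|.
\end{equation}

Suppose that $s>2$. By \eqref{eq:sandwich} and Khintchine's inequality,
\[
\sum_{j\le m}c(y_j)\le\sqrt m\Big(\sum_ja_j^2\Big)^{1/2}\le2\sqrt m\,\E\Big|T\sum_{j\le m}\epsilon_jy_j\Big|.
\]
Multiplying by $|Tx|^{p-1}$ and integrating gives $m\kappa\le2\|x\|^{p-1}m^{1/2+1/s}$. So $\kappa=0$.

Suppose that $s<2$. Then $s\le r$, and $(\mathrm J_q)$ holds with $q>s$. Put $b_j=|Ty_j|$. Applying \eqref{eq:sandwich} to $z=m^{-1/s}\sum\epsilon_jy_j$ and averaging, we get
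\begin{equation}\label{eq:kappa}
\kappa\le\|x\|^{p-1}m^{-1/s}\Big\|\Big(\sum_{j\le m}b_j^2\Big)^{1/2}\Big\|_p.
\end{equation}
Let $b_k^*$ be the $k$-th largest of $b_1,\dots,b_m$, pointwise. A sample $J$ of $\lceil m/k\rceil$ independent uniform indices meets any given $k$-element set with probability at least $1/2$. Hence $b_k^*\le2\,\E\max_{j\in J}b_j$, and $\|b^*_k\|_p\le4C(m/k)^{1/q}$. Also $(\sum b_j^2)^{1/2}\le\sum_k\sqrt k\,b_k^*$, where $k$ runs over the powers of $2$ up to $m$. The $L_p$-norm in \eqref{eq:kappa} is therefore at most
\[
4C(1+\log_2m)\,m^{\max(1/2,1/q)}=o(m^{1/s}).
\]
Again $\kappa=0$.

(2) Take disjoint unit vectors $e_{ij}$, $i\le m$, $j\le2m$, and independent uniform indices $\sigma(i)\in\{1,\dots,2m\}$. Put $\xi_i=m^{-1/r}e_{i\sigma(i)}$ and $\xi=\sum_i\xi_i$, a random unit vector. Let $A=|T\xi|$ and $A_i=|T(\xi-\xi_i)|$. By (1), and because $\sum_i(\xi-\xi_i)=(m-1)\xi$,
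\[
0\le A-A_i\le|T\xi_i|,\qquad\sum_i(A-A_i)\le A.
\]
Where $A>0$ we have $A^{p/2}-A_i^{p/2}\le pA^{p/2-1}(A-A_i)$. Since $A_i$ does not depend on $\sigma(i)$, the Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives, at almost every point,
\[
\Var(A^{p/2})\le\E\sum_i(A^{p/2}-A_i^{p/2})^2\le p^2\,\E\big(A^{p-1}\max_i|T\xi_i|\big).
\]
By H\"older's inequality and $(\mathrm J_q)$, we obtain $\int\Var(A^{p/2})\le p^2Cm^{1/q-1/r}$.

The number $\Delta=\int(|Tx|^{p/2}-|Ty|^{p/2})^2$ is the same for all pairs of disjoint unit vectors $x,y$. An independent copy of $\xi$ is disjoint from $\xi$ with probability $(1-\frac1{2m})^m\ge\frac12$. Thus $\Delta/2\le2\int\Var(A^{p/2})$, which tends to $0$ as $m\to\infty$. So $\Delta=0$, and Lemma~\ref{lem:onepair} applies.
\end{proof}

The next lemma shows that each letter controls the maximal functions at the level below it.

\begin{lemma}\label{lem:KS}
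Let $T\in\Emb(X_{(q,\bv)},L_p(W))$ be invariant and let $u\in L_q$ be a unit vector. Then $y\mapsto T(u\otimes y)$ is an invariant embedding of $X_\bv$ satisfying $(\mathrm J_q)$.
\end{lemma}

\begin{proof}
Invariance follows by using constant multipliers. Let $y_1,\dots,y_m\in X_\bv$ be unit vectors, and let $u_1,\dots,u_m\in L_q$ be disjoint unit vectors. Put $b_{ij}=|T(u_i\otimes y_j)|$, and let $\sigma(i)\in\{1,\dots,m\}$ be independent and uniform. If, at a given point, $k$ rows of $(b_{ij})$ contain an entry larger than $\alpha$, then $\max_ib_{i\sigma(i)}>\alpha$ with probability at least $1-(1-1/m)^k\ge k/(2m)$. Integration in $\alpha$ yields
\[
\frac1m\sum_i\max_jb_{ij}^p\le2\,\E\max_ib_{i\sigma(i)}^p\le2\,\E\Big|T\sum_i\epsilon_iu_i\otimes y_{\sigma(i)}\Big|^p.
\]
The right side has integral $2m^{p/q}$. By invariance and Lemma~\ref{lem:groups}(1), the left side has integral $\|\max_j|T(u\otimes y_j)|\|_p^p$.
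\end{proof}

\begin{lemma}\label{lem:absolute}
Let $Y=X_\bv$ with $\bv\ne\emptyset$, and let $T\in\Emb(Y\oplus_\rho Y,L_p(W))$ be invariant. Suppose that $y\mapsto T(ay,by)$ is conformal for all $a,b\in\R$. Then there are absolute seminorms $\rho_t$ such that
\[
|T(y_1,y_2)|(t)=\rho_t(\|y_1\|,\|y_2\|).
\]
For almost every $t$ for which $\rho_t$ is a norm, $Y\oplus_{\rho_t}Y$ embeds isometrically in $W$.
\end{lemma}

\begin{proof}
Fix $a,b$, and put $f(y_1,y_2)=|T(ay_1,by_2)|$ for unit vectors $y_1,y_2$. By hypothesis, $f(y,y)$ does not depend on $y$. Let $y_1\perp z_1$ and $y_2\perp z_2$ be unit vectors. The pairs $(y_2,z_2)$ and $(y_1,z_1)$ have the same orbit closure, so invariance in the second coordinate gives
\[
\|f(y_1,y_2)-f(z_1,z_2)\|_p=\|f(y_1,y_1)-f(z_1,z_1)\|_p=0.
\]
If $y_1$ and $y_2$ each vanish on a set of positive measure, choose $z_1,z_2$ with small supports, and then a unit vector $z$ disjoint from both. We obtain $f(y_1,y_2)=f(z_1,z_2)=f(z,z)$. By density, $f$ is constant.

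Fix a unit vector $y$ and put $\rho_t(a,b)=\|T_t(ay,by)\|$. The formula follows, and $f(y,-y)=f(y,y)$ shows that $\rho_t$ is absolute. The fibre maps $T_t$ extend to the required embeddings.
\end{proof}

\section{The example of iterated Lebesgue spaces}

\subsection{Reduced words}

\begin{proposition}\label{prop:rigid}
Let $(p,\bw)$ be good, and put $W=X_\bw$ and $X=L_p(W)$. In (a) and (b), assume that $\bw$ is nonempty, with first letter $q$. Let $\rho$ be any absolute norm.
\begin{enumerate}[label=(\alph*)]
\item Every invariant $T\in\Emb(W,X)$ is conformal.
\item Every invariant $T\in\Emb(W\oplus_\rho W,X)$ satisfies $|T(x,y)|^q=|T(x,0)|^q+|T(0,y)|^q$.
\item Every invariant $T\in\Emb(X,X)$ preserves disjointness.
\item If $X\oplus_\rho X$ embeds isometrically in $X$, then $\rho(a,b)^p=\rho(a,0)^p+\rho(0,b)^p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on the length, proving the four statements in order.

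\smallskip
(a) If $q<p$, apply Proposition~\ref{prop:conc}(2) with $(\mathrm J_p)$. Assume now that $p<q$. We claim that some disjoint unit vectors $x,y\in W$ satisfy
\begin{equation}\label{eq:lower}
|T(x+y)|^q\ge|Tx|^q+|Ty|^q.
\end{equation}
Granting this, Minkowski's inequality for the exponent $p/q<1$ gives
\[
2=\big\||T(x+y)|^q\big\|_{p/q}\ge\big\||Tx|^q+|Ty|^q\big\|_{p/q}\ge\big\||Tx|^q\big\|_{p/q}+\big\||Ty|^q\big\|_{p/q}=2.
\]
Equality forces $|Tx|=|Ty|$, and Lemma~\ref{lem:onepair} applies. Since the word is reduced, there are two cases in the proof of \eqref{eq:lower}.

\emph{Case 1: $W=L_q$ and $q>2$.} Take any disjoint unit vectors $x,y$, and write $u=Tx(t)$ and $v=Ty(t)$. By Proposition~\ref{prop:conc}(1), for almost every $t$ the function $\gamma(s)=\|u+sv\|_q^q$ has its minimum at $0$. Moreover,
\[
k^2\int\big(|T(x+y/k)|^p-|Tx|^p\big)=k^2\big((1+k^{-q})^{p/q}-1\big)\longrightarrow0.
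\]
By Fatou's lemma, $\liminf_kk^2(\gamma(1/k)-\gamma(0))=0$ for almost every $t$ with $u\ne0$. The function $\gamma$ is $C^2$, so $0=\gamma''(0)=q(q-1)\int|u|^{q-2}v^2$. Hence $uv=0$, and \eqref{eq:lower} follows.

\emph{Case 2: $W=L_q(Y)$, where $Y=X_\bv$ and $\bv$ has first letter $r<q$.} Take disjoint unit vectors $u_1,u_2\in L_q$. The map $(y_1,y_2)\mapsto T(u_1\otimes y_1+u_2\otimes y_2)$ is an invariant embedding of $Y\oplus_qY$. By Lemma~\ref{lem:KS} and Proposition~\ref{prop:conc}(2), it satisfies the hypothesis of Lemma~\ref{lem:absolute}. Let $\rho_t$ be the resulting seminorms. It is enough to prove that
\[
\rho_t(1,1)^q\ge\rho_t(1,0)^q+\rho_t(0,1)^q.
\]
This is clear if $\rho_t$ is not a norm. Otherwise $Y\oplus_{\rho_t}Y$ embeds in $W$, and by Lemma~\ref{lem:canon} it has an invariant embedding $S$ in $W$. Statement (b) for the word $\bw$ gives, for a unit vector $y$,
\[
|S(y,y)|^q=\big(|S(y,0)|^r+|S(0,y)|^r\big)^{q/r}\ge|S(y,0)|^q+|S(0,y)|^q.
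\]
Integrating proves the claim.

\smallskip
(b) For $(a,b)\ne(0,0)$, the map $w\mapsto T(aw,bw)/\rho(a,b)$ is an invariant embedding of $W$, hence conformal by (a). Apply Lemma~\ref{lem:absolute}. By (d) for the word $\bw$, almost every $\rho_t$ that is a norm satisfies $\rho_t(a,b)^q=\rho_t(a,0)^q+\rho_t(0,b)^q$. The other $\rho_t$ satisfy this trivially.

\smallskip
(c) If $\bw=\emptyset$, then $p\ne2$ and this is Lamperti's theorem \cite{Lam}. Otherwise take disjoint unit vectors $u_1,u_2\in L_p$, and apply (b) to $(w_1,w_2)\mapsto T(u_1\otimes w_1+u_2\otimes w_2)$. For a unit vector $w$, the functions $f_i=|T(u_i\otimes w)|$ then satisfy
\[
\int(f_1^q+f_2^q)^{p/q}=2=\int(f_1^p+f_2^p).
\]
As $p\ne q$, the difference of the integrands has constant sign and vanishes only where $f_1f_2=0$. So one pair of disjoint unit vectors has disjoint images. By invariance, all such pairs do.

\smallskip
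(d) By Lemma~\ref{lem:canon}, there is an invariant $T\in\Emb(X\oplus_\rho X,X)$. Let $x,y\in X$ be disjoint unit vectors. Applying (c) to $z\mapsto T(z,z)/\rho(1,1)$ gives $T(x,x)\perp T(y,y)$. Invariance under multipliers in the second coordinate gives $T(x,\pm x)\perp T(y,\pm y)$, for all four choices of signs. Hence $T(x,0)\perp T(0,y)$, and computing $\|T(ax,by)\|^p$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:positive}
If $\bp$ is nonempty and reduced, then $X_\bp$ is guarded Fra\"iss\'e.
\end{proposition}

\begin{proof}
This is clear for the Hilbert space, so let $\bp=(p,\bw)$ be good. Put $W=X_\bw$ and $X=X_\bp$. By induction and Lemma~\ref{lem:criterion}(1), $\Iso(W)$ is dense in $\Emb(W,W)$; this is trivial if $W=\R$. By Lemmas~\ref{lem:canon} and~\ref{lem:criterion}(2), it suffices to show that each invariant $T\in\Emb(X,X)$ lies in the closure of $\Iso(X)$.

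Let $u_1,\dots,u_k$ be the normalized indicators of the dyadic intervals of one generation. By Proposition~\ref{prop:rigid}(a) and (c),
\[
T(u_i\otimes w)(t)=f_i(t)\,T_{i,t}w,
\]
where the $f_i\in L_p$ are disjoint unit vectors and $T_{i,t}\in\Emb(W,W)$. Fix a finite set $D\subseteq W$ and a dense sequence in $\Iso(W)$. For $t$ in the support of $f_i$, choose the first term of the sequence that is $\eps$-close to $T_{i,t}$ on $D$. Outside a set of arbitrarily small measure, only finitely many terms are chosen. So there is a multiplier $h\in\Iso(W)[p]$ with $\|h(f_i\otimes w)-T(u_i\otimes w)\|<2\eps$ for all $i$ and all $w\in D$. By Lemma~\ref{lem:groups}(1), isometries of $X$ approximate $T$ on all these vectors $u_i\otimes w$. Dyadic step functions are dense, so we are done.
\end{proof}

\subsection{Superfluous letters}

\begin{proposition}\label{prop:negative}
Let $\bp'$ be obtained from $\bp$ by deleting a superfluous letter $p_i$. Then $X_\bp$ and $X_{\bp'}$ embed isometrically in each other, and $X_\bp$ is not guarded Fra\"iss\'e.
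\end{proposition}

\begin{proof}
Put $a=p_{i-1}$, $b=p_i$ and $Z=X_{(p_{i+1},\dots,p_n)}$. We first define $S\in\Emb(L_b(Z),L_a(Z))$.

If $i=n$, then $Z=\R$, $a\ne2$, and either $b=2$ or $a<b<2$. Let $S$ be the suitably normalized integral against a symmetric $b$-stable random measure \cite{BDK}.

If $i<n$, put $c=p_{i+1}$, so that $a<b<c$ and $\ell_c(Z)$ is isometric to $Z$. Let $(\Gamma_j,U_j)$ be the points of a Poisson process on $(0,\infty)\times[0,1]$ with Lebesgue intensity. Put $S_0x=(\Gamma_j^{-1/b}x(U_j))_j$, a random element of $\ell_c(Z)$. Campbell's formula gives
\[
\E\exp(-s\|S_0x\|^c)=\exp(-Ks^{b/c}\|x\|^b),\qquad K=\int_0^\infty(1-e^{-v^{-c/b}})\,dv<\infty.
\]
So $\|S_0x\|^c$ is distributed as $\|x\|^c\theta$, where $\theta$ is a fixed positive $b/c$-stable variable. Since $a<b$, we have $\E\theta^{a/c}<\infty$. Hence a multiple $S$ of $S_0$ is an isometric embedding in $L_a(\ell_c(Z))$.

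Applying $S$ pointwise in the first $i-1$ variables, and using $L_a(L_a(Z))=L_a(Z)$, we embed $X_\bp$ in $X_{\bp'}$. Conversely, $X_{\bp'}$ is the subspace of $X_\bp$ of functions not depending on the $i$-th variable. Let $T\in\Emb(X_\bp,X_\bp)$ be the composition.

Fix disjoint unit vectors $u_1,u_2\in L_b$ and a unit vector $z\in Z$. Let $E$ be the span of $u_1\otimes z$ and $u_2\otimes z$. Regarded as a space of functions constant in the first $i-1$ variables, $E$ is the range of a norm-one projection $P$ on $X_\bp$. Suppose that $X_\bp$ is guarded Fra\"iss\'e. Then $g_n\to T$ for some $g_n\in\Iso(X_\bp)$. A pointwise cluster point of the maps $TPg_n^{-1}$ is a norm-one projection onto $T(E)$. Consequently $S(E)$ is $1$-complemented in $L_a(Z)$, and in every intermediate subspace.

Put $v_j=S(u_j\otimes z)$. If $v_1$, $v_2$ and $v_1+v_2$ have unique norming functionals in such a subspace, then these functionals lie in the two-dimensional range of the adjoint projection. We show that this is impossible.

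If $i=n$, then $v_1,v_2\in L_a$ are independent symmetric stable variables, and their joint density is positive. With $\psi(s)=\operatorname{sgn}(s)|s|^{a-1}$, we would get $\psi(s+s')=\alpha\psi(s)+\beta\psi(s')$ for some constants $\alpha,\beta$ and almost all $(s,s')$. This fails because $a\ne2$.

If $i<n$, then $v_1$ and $v_2$ almost surely use disjoint sets of coordinates of $\ell_c(Z)$. They therefore lie in a copy of $L_a(\ell_c^2)$, in which $v_1=(f_1,0)$ and $v_2=(0,f_2)$, with $f_1,f_2$ independent, positive and nonconstant. The three norming functionals are proportional to
\[
(f_1^{a-1},0),\qquad(0,f_2^{a-1}),\qquad(f_1^c+f_2^c)^{(a-c)/c}\,(f_1^{c-1},f_2^{c-1}).
\]
Linear dependence would make $(1+(f_2/f_1)^c)^{(a-c)/c}$ constant, which it is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Parts (1) and (2) follow from Propositions~\ref{prop:positive} and~\ref{prop:negative}.

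For (3), suppose that two nonempty reduced words give the same closed age. By Theorem~\ref{thm:CRD}(2), they give the same space $X$. A good word gives a space containing some $L_s$ with $s\neq2$, so we may assume that both words are good. If $p'$ is the first letter of either word, then $X\oplus_{p'}X$ is isometric to $X$. By Proposition~\ref{prop:rigid}(d), the first letters are equal. Write $X=L_p(W)=L_p(W')$ accordingly. By symmetry and induction, it suffices to show that $W$ is finitely representable in $W'$, and we may assume that $W\ne\R$.

Take $T\in\Emb(W,L_p(W'))$. Compose it pointwise with an embedding of $W'$ in $L_p(W)$, obtaining $R\in\Emb(W,L_p([0,1]^2;W))$. By Lemma~\ref{lem:canon} and Proposition~\ref{prop:rigid}(a), there are $h_n\in\Iso(W)$ such that $\||Rh_nw|-|Rh_nw_0|\|_p\to0$ for all unit vectors $w,w_0$. Integrating out the second variable, we get the same for $T$. Given $\eps>0$ and a finite set $D$ of unit vectors, there are thus $n$ and $t$ with
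\[
\big|\,|Th_nw|(t)-|Th_nw_0|(t)\,\big|<\eps\,|Th_nw_0|(t)\qquad(w\in D).
\]
Let $D$ be a fine net in the sphere of a finite-dimensional subspace of $W$. Then a multiple of the fibre map $(Th_n)_t$ embeds that subspace almost isometrically in $W'$.
\end{proof}

\section{The example of $L_p(E)$}

Fix $E$ and $F$ as in Theorem~\ref{thm:fd}. Note that $F$ does not embed isometrically in $L_p(F')$ for any proper subspace $F'\subset F$, since otherwise $E$ would too.

\begin{lemma}\label{lem:decomp}
We have $F=F_1\oplus_p\dots\oplus_pF_k$, with pairwise non-isometric $F_i$, where every $T\in\Emb(F_i,L_p(F))$ is conformal and takes values in $L_p(F_i)$. No $F_i$ is a nontrivial $\ell_p$-sum, and no $F_i$ is one-dimensional unless $F$ is.
\end{lemma}

\begin{proof}
Call a nonzero subspace $G\subseteq F$ \emph{extreme} if every element of $\Emb(G,L_p(F))$ is conformal. Call it \emph{maximal} if, in addition, it does not embed in an extreme subspace of larger dimension. Every extreme subspace embeds in a maximal one. An extreme subspace is not a nontrivial $\ell_p$-sum, since the summands could be placed over disjoint intervals.

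Fix a basis $(e_j)$ of $F$. The functions $x\mapsto\|Ax\|^p$, where $A:F\to F$ is linear and $\sum_j\|Ae_j\|^p=1$, form a compact subset of $C(B_F)$. Its closed convex hull is the base of a cone $\mathcal C$, which contains $\|T\cdot\|^p$ for every operator $T:F\to L_p(F)$. By the theorems of Choquet and Milman and a Borel selection, we can write
\begin{equation}\label{eq:choquet}
\|x\|^p=\int_0^1\|A_tx\|^p\,dt\qquad(x\in F),
\end{equation}
where each $\|A_t\cdot\|^p$ spans an extreme ray of $\mathcal C$.

Each range $A_t(F)$ is extreme. Indeed, let $T\in\Emb(A_t(F),L_p(F))$ and let $B\subseteq[0,1]$ be measurable. The function $x\mapsto\int_B|TA_tx|^p$ and its analogue for the complement of $B$ belong to $\mathcal C$ and add up to $\|A_t\cdot\|^p$. So it is a multiple of $\|A_t\cdot\|^p$. As $B$ is arbitrary, $T$ is conformal.

Let $G$ be maximal. By \eqref{eq:choquet}, almost every $A_t|_G$ is a multiple of an isometry. Where it is nonzero, maximality shows that $A_t(F)$ is isometric to $G$. If $F_1,\dots,F_k$ are pairwise non-isometric maximal subspaces, almost every $A_t$ is therefore nonzero on at most one of them. By \eqref{eq:choquet}, their sum $F_0\subseteq F$ is an $\ell_p$-sum. In particular $k\le\dim F$, so we may take a complete list of isometry types. Every $A_t(F)$ then embeds in $F_0$. By \eqref{eq:choquet} and a Borel selection, $F$ embeds in $L_p(F_0)$. Hence $F_0=F$.

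Let $T\in\Emb(F_i,L_p(F))$, with components $T_j:F_i\to L_p(F_j)$. Placing the components over disjoint intervals gives another isometric embedding, so each $T_j$ is conformal. If $T_j\ne0$, then $F_i$ embeds in $F_j$, and $j=i$ by maximality. Finally, a line embeds in every $F_j$, so it can be maximal only if $k=1$ and $F$ is that line.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $G\ne\{0\}$ be finite-dimensional, and suppose that every element of $\Emb(G,L_p(G))$ is conformal. If $p=2$, assume that $\dim G>1$. Then every $T\in\Emb(G\oplus_pG,L_p(G))$ satisfies $T(x,0)\perp T(0,y)$ for all $x,y$.
\end{lemma}

\begin{proof}
We have $|T(x,y)|(t)=\|a(t)x+b(t)V_ty\|$, where $a,b\ge0$ are unit vectors of $L_p$ and $V_t\in\Iso(G)$. We must show that $ab=0$.

Let $\gamma$ be a nondegenerate centered Gaussian vector in $G$, and put $\Phi(z)=\E\|\gamma+z\|^p-\E\|\gamma\|^p$. This function is smooth, even, convex and nonnegative. So $\Phi(z)=Q(z)+o(\|z\|^2)$ for a quadratic form $Q$. For $z\neq0$, the number $2Q(z)$ is the integral of the Gaussian density against the nonzero positive measure $\partial_z^2\|\cdot\|^p$. Hence $Q$ is positive definite. Averaging the identity $\|T(\gamma,sy)\|^p=\|\gamma\|^p+s^p\|y\|^p$, for $s>0$, gives
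\[
s^p\|y\|^p\int_{\{a>0\}}b^p=\int_{\{a>0\}}a^p\,\Phi\big(sba^{-1}V_ty\big).
\]

If $p>2$, divide by $s^2$ and let $s\to0$. Fatou's lemma gives $\int_{\{a>0\}}a^{p-2}b^2Q(V_ty)=0$, so $ab=0$.

If $p\le2$, then $\Phi(z)\le C\|z\|^p$ for all $z$. We may divide by $s^p$ and use dominated convergence. For $p<2$ the right side tends to $0$, so $ab=0$. For $p=2$ it tends to $\int_{\{a>0\}}b^2Q(V_ty)$, a quadratic form in $y$. If $ab\ne0$, then $G$ is Euclidean of dimension greater than $1$. It is then a nontrivial $\ell_2$-sum, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fd}]
If $p=2$ and $\dim F=1$, all the spaces involved are Hilbert spaces and the statement is clear. We exclude this case.

(1) Write $x\in\ell_p^m(F)$ as $(x_{ij})$, with $x_{ij}\in F_i$ and $j\le m$. By the last two lemmas, every $T\in\Emb(\ell_p^m(F),L_p(F))$ has the form
\begin{equation}\label{eq:standard}
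Tx(t)=\sum_{i,j}f_{ij}(t)\,U_{ij}(t)\,x_{ij},
\end{equation}
where $U_{ij}(t)\in\Iso(F_i)$ and, for each $i$, the functions $f_{i1},\dots,f_{im}$ are disjoint unit vectors of $L_p$. Approximate the $U_{ij}$ by maps with finite range and use Lemma~\ref{lem:groups}(1). It follows that the group $\prod_i\Iso(F_i)[p]$, acting on $L_p(F)=(\bigoplus_iL_p(F_i))_p$, is $\eta$-transitive on these embeddings for every $\eta>0$. The spaces $D_n$ of dyadic step functions of generation $n$ are copies of $\ell_p^{2^n}(F)$ and form a cofinal family. By Theorem~\ref{thm:CRD}(4), $L_p(F)$ is cofinally Fra\"iss\'e. Since $L_p(E)$ and $L_p(F)$ embed in each other, (1) follows.

(2) Suppose that $E$ is an $\ell_p$-sum of copies of the $F_i$. Each $F_i$ occurs, by the choice of $F$. So $L_p(E)$ is isometric to $L_p(F)$.

Conversely, if $L_p(E)$ is guarded Fra\"iss\'e, then (1) gives a surjective isometry $R:L_p(F)\to L_p(E)$. Compose it pointwise with an embedding of $E$ in $L_p(F)$. Apply \eqref{eq:standard} to the restriction to $D_n$ and integrate out the new variable. We obtain
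\[
\|R_tx\|^p=\sum_{i,j}c_{ij}(t)\|x_{ij}\|^p\qquad(x\in D_n),
\]
with $c_{ij}(t)\ge0$. Thus $R_t(D_n)$ is an $\ell_p$-sum of copies of the $F_i$. Each constant $E$-valued function is an almost everywhere limit of elements of $R(\bigcup_nD_n)$. So, for almost every $t$, the increasing sequence of subspaces $R_t(D_n)$ has dense union in $E$, and one of them equals $E$.
\end{proof}

The following observation gives many examples, and it will be used again in Section~\ref{sec:renorm}.

\begin{lemma}\label{lem:poly}
Let $p>1$, and let $P$ be polyhedral with $2\le\dim P<\infty$. If $\|x\|^p=\int\nu_t(x)^p\,d\mu(t)$ on $P$, for a measurable family of seminorms $\nu_t$, then almost every $\nu_t$ is a multiple of the norm. Consequently $L_p(P)$ is cofinally Fra\"iss\'e.
\end{lemma}

\begin{proof}
If the segment $[x,y]$ lies in the unit sphere, then $\nu_t(\frac{x+y}2)\le\frac12(\nu_t(x)+\nu_t(y))$, and the three functions of $t$ have norm $1$ in $L_p(\mu)$. Strict convexity gives $\nu_t(x)=\nu_t(y)$ almost everywhere. Any two points of the sphere are joined by finitely many such segments, which proves the first claim. Thus $P$ embeds in $L_p(F)$ only if it embeds in $F$, and Theorem~\ref{thm:fd} applies with $E=F=P$.
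\end{proof}

On the other hand, if $P$ is a polygonal plane, then $E=P\oplus_2\R$ does not embed in $L_2$, yet $L_2(E)$ is not guarded Fra\"iss\'e. Indeed, $F=P$ in Theorem~\ref{thm:fd}, and $E$ has odd dimension.

\part{The limits of the class of guarded Fra\"iss\'e spaces}

In this part, $|\cdot|$ denotes a Hilbert norm.

\section{$F_\sigma$ isometry classes}

\begin{proof}[Proof of Theorem~\ref{thm:Fsigma}]
The second assertion follows from the first by Hurewicz's theorem \cite[Theorem 21.18]{Kec}. For the first, since $\mathcal B$ is a subspace of $\mathcal P_\infty$, we may assume that the class of $X$ is a union of countably many closed sets $C_k\subseteq\mathcal B$.

\smallskip
\textbf{Step 1.} \emph{There is a nonempty open set $U\subseteq X^n$ with the following property. Let $Y$ be infinite-dimensional and let $\bar y\in Y^n$. Suppose that, for every $\eps>0$ and every finite-dimensional $Y_0\subseteq Y$ containing $\bar y$, some $S\in\Emb_\eps(Y_0,X)$ sends $\bar y$ into $U$. Then $Y$ is isometric to $X$.}

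The linearly independent sequences with dense span form a $G_\delta$ set $D\subseteq X^\N$. Each $(x_i)\in D$ gives the code $(a_i)\mapsto\|\sum a_ix_i\|$ of $X$, continuously. By Baire's theorem there are $k$, $n$ and a nonempty open set $U\subseteq X^n$ of independent tuples such that all sequences in $D$ beginning in $U$ have codes in $C_k$. Given $Y$ and $\bar y$, extend $\bar y$ to an independent sequence with dense span in $Y$. Every finite independent sequence in $X$ extends to an element of $D$. So the resulting code of $Y$ is a limit of codes in $C_k$, and it belongs to $C_k$.

\smallskip
\textbf{Step 2.} \emph{We have $X=E\oplus H$, with $E$ finite-dimensional, $H$ a Hilbert space, and $\|e+h\|=\Phi(e,|h|)$ for some function $\Phi$.}

Let $E$ be spanned by a tuple from $U$. By Dvoretzky's theorem, $X$ has almost Euclidean subspaces of every dimension. By Milman's theorem \cite{MS}, finitely many Lipschitz functions on a Euclidean sphere of large dimension are almost constant on a subsphere of prescribed dimension. Apply this to the functions $h\mapsto\|e+rh\|$, with $(e,r)$ in larger and larger finite sets, and pass to a limit. We obtain a seminorm $\Phi(e,|h|)$ on $E\oplus\ell_2$ that extends the norms of both summands. The symmetry $h\mapsto-h$ gives $\Phi(e,r)\ge\max(\|e\|,r)$, so it is a norm. By construction, this space satisfies the hypothesis of Step 1. Hence it is isometric to $X$.

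\smallskip
\textbf{Step 3.} \emph{After enlarging $E$, there are $\eta>0$ and $T\in\Emb(X,X)$ such that $|h|\ge\eta\|e\|$ for every $e+h\in T(X)$.}

Identify $X$ with $E\oplus H$. Moving a finite-dimensional subspace of $H$ into $E$ preserves the form of the norm, so we may assume that $E^n$ meets $U$. If $J:E\to H$ is injective and has small norm, the subspace
\[
Y=\{e+Je+h:e\in E,\ h\in H\ominus J(E)\}
\]
contains a tuple from $U$. By Step 1, there is an isometry $T$ of $X$ onto $Y$. Choose $\eta$ with $|Je|\ge\eta\|e\|$.

\smallskip
\textbf{Step 4.} \emph{We have $X=E\oplus_2H$.}

For every normalized weakly null sequence $(z_m)$ in $X$,
\[
\lim_m\|e+h+rz_m\|=\Phi\big(e,\sqrt{|h|^2+r^2}\big).
\]
The operator $T$ preserves such sequences. Given $e_0\in E$, define $e_j\in E$ and $h_j\in H$ by $Te_{j-1}=e_j+h_j$. Then $\Phi(e_{j-1},r)=\Phi(e_j,\sqrt{|h_j|^2+r^2})$, and so
\[
\Phi(e_0,r)=\Phi\big(e_j,\sqrt{c_j+r^2}\big),\qquad c_j=|h_1|^2+\dots+|h_j|^2.
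\]
Taking $r=0$ shows that $c_j\le\|e_0\|^2$. Hence $h_j\to0$, and $e_j\to0$ by Step 3. In the limit, $\Phi(e_0,r)^2=c+r^2$ for all $r$, where necessarily $c=\|e_0\|^2$.

\smallskip
\textbf{Step 5.} Put $\Delta(x,y)=\|x+y\|^2+\|x-y\|^2-2\|x\|^2-2\|y\|^2$. Let $\kappa\ge0$ be the least constant with $\Delta(x,y)\le\kappa(\|x\|^2+\|y\|^2)$ on $X$. If $e,e'$ are the $E$-components of $Tx,Ty$, then Steps 3 and 4 give
\[
\Delta(x,y)=\Delta(e,e')\le\kappa(\|e\|^2+\|e'\|^2)\le\frac{\kappa}{1+\eta^2}(\|x\|^2+\|y\|^2).
\]
So $\kappa=0$. Since $\Delta(x+y,x-y)=-2\Delta(x,y)$, the parallelogram law holds.
\end{proof}

\section{Renormings of the Hilbert space}\label{sec:renorm}

We prove Theorem~\ref{thm:renorm}. For part (1), take $L_2(P)$, where $P$ is a polygonal plane close to $\ell_2^2$, and apply Lemma~\ref{lem:poly}.

\subsection{A guarded Fra\"iss\'e space which is not cofinally Fra\"iss\'e}

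The space will be built from finite-dimensional levels. Each level breaks the symmetry of the preceding one, but in a way that subspaces of small dimension cannot detect.

We define complex Hilbert spaces $H_m$, of finite real dimension $d_m$, starting with $H_1=\C$. Given $H_m$, fix a complex orthonormal basis $(e_l)$. A \emph{sign change} of $H_m$ is a real-linear map that is diagonal, with entries $\pm1$, in the real basis $(e_l,ie_l)_l$. Let $D_m:H_m\to\R^{d_m}\subseteq\C^{d_m}$ be diagonal in this real basis, with distinct positive entries and Hilbert--Schmidt norm $1$. Put $k_m=d_m(d_1+\dots+d_m)$. Let $H_{m+1}$ be the space of real-linear operators
\[
H_m\to\C^{k_m}\oplus\C^{d_m},\qquad x\mapsto(Ax,\zeta D_mx),
\]
where $A$ is any real-linear map and $\zeta\in\C$. It carries the Hilbert--Schmidt norm, and complex scalars act on the values.

Fix $0<\lambda\le1$ and put $\lambda_m=2^{-m}\lambda$. Let $X$ be the Hilbert sum of the $H_m$, regarded as a real space, with
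\[
\|x\|^4=|x|^4+\varphi(x),\qquad\varphi(x)=\sum_m\lambda_m\big(|x_m|^4+|x_{m+1}(x_m)|^2\big).
\]
In a direction $h$, the second derivative of $|x|^4$ is at least $4|x|^2|h|^2$. That of $|x_m|^4$ is nonnegative, and that of $|x_{m+1}(x_m)|^2$ is at least $-4|x|^2|h|^2$. So $\|\cdot\|^4$ is convex and $\|\cdot\|$ is a norm, with $|x|^4\le\|x\|^4\le(1+\lambda)|x|^4$.

The function $\varphi$ is weakly continuous on bounded sets. Hence an ultrapower $X_{\mathcal U}$ over $\N$ is an orthogonal sum $X\oplus H'$, with norm given by the same formula, $\varphi$ being evaluated on the component in $X$.

\begin{lemma}\label{lem:signs}
Every $T\in\Emb(X,X_{\mathcal U})$ maps each $H_m$ onto itself by a sign change. In particular $T\in\Iso(X)$.
\end{lemma}

\begin{proof}
If $(z_n)$ is weakly null in $X_{\mathcal U}$ and $\|z_n\|=1$, then $|z_n|\to1$ and
\[
\lim_n\|x+z_n\|^4-\|x\|^4=2|x|^2+1.
\]
Therefore $T$ preserves the Hilbert norm, and hence also $\varphi$. If $x\in X_{\mathcal U}$ is orthogonal to $H_1,\dots,H_{m-1}$, then
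\[
\varphi(x)\le|x|^2\sum_{j\ge m}\lambda_j|x_j|^2\le\lambda_m|x|^4,
\]
and $\varphi(x)=\lambda_m|x|^4$ exactly when $x\in H_m$. By induction, $T$ maps each $H_m$ onto itself by an orthogonal map $U_m$.

Evaluating $\varphi$ on $H_m\oplus H_{m+1}$ gives $|(U_{m+1}y)(U_mx)|=|y(x)|$. Square this and sum over $y$ in a real orthonormal basis of $H_{m+1}$. It follows that $U_m$ preserves the quadratic form $2k_m|x|^2+2|D_mx|^2$. This form has simple spectrum, so $U_m$ is a sign change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renorm}(2)]
Suppose that (G1) fails for $E$ and $\eps$. Then there are $\psi_n\in\Emb_{1/n}(E+H_1+\dots+H_n,X)$ which, on $E$, stay at distance at least $\eps$ from $\Iso(X)$. For a free ultrafilter $\mathcal U$, they induce $T\in\Emb(X,X_{\mathcal U})$. By Lemma~\ref{lem:signs}, $T\in\Iso(X)$, and $\psi_n|_E\to T|_E$ along $\mathcal U$. This contradiction shows that $X$ is guarded Fra\"iss\'e.

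Now let $F\subseteq X$ be any nonzero finite-dimensional subspace. We construct $U\in\Emb(F,X)$ with $\|U-g|_F\|\ge1/12$ for all $g\in\Iso(X)$. This shows that $X$ is not cofinally Fra\"iss\'e.

Let $m$ be least with $\dim F\le d_1+\dots+d_m$. There is $v\in F$ with $|v|=1$ and $v_j=0$ for all $j<m$. We define real orthogonal maps $U_j$ of $H_j$. Put $U_j=\Id$ for $j<m$. For $j\ge m$, put $U_j=e^{i\theta_j}U_j'$, where the angle $\theta_j$ is chosen below and $U_m'=\Id$. Given $U_j$ with $j\ge m$, the vectors $x_{j+1}(h)$, for $x\in F$ and $h\in H_j$, span a real space of dimension at most $d_j\dim F\le k_j$. Embed it in $\C^{k_j}$ by a real-linear isometry $J$. The map
\[
x_{j+1}\longmapsto(J\circ x_{j+1}\circ U_j^{-1},\,0)\qquad(x\in F)
\]
preserves the Hilbert--Schmidt norm. Extend it to an orthogonal map $U'_{j+1}$ of $H_{j+1}$.

Whatever the angles, $|(U_{j+1}x_{j+1})(U_jx_j)|=|x_{j+1}(x_j)|$ for all $j$ and all $x\in F$. So $U=(\bigoplus_jU_j)|_F$ is an isometric embedding.

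It remains to choose $\theta_j$, once $U_j'$ is known. In each complex coordinate, the sign changes of $v_j$ take at most four values. Less than one eighth of a circle of radius $R$ lies within $R/4$ of any given point. So the mean squared distance from that circle to a set of four points is at least $R^2/32$. Summing over the coordinates, we find $\theta_j$ such that
\[
|U_jv_j-\sigma v_j|^2\ge|v_j|^2/32
\]
for every sign change $\sigma$ of $H_j$. By Lemma~\ref{lem:signs}, $\|Uv-gv\|\ge|Uv-gv|>1/6$ for every $g\in\Iso(X)$. Since $\|v\|\le2$, the proof is complete.
\end{proof}

\subsection{A closed age without guarded amalgamation}

\begin{proof}[Proof of Theorem~\ref{thm:renorm}(3)]
Let $(P_k)$ be a sequence of polygonal planes that is dense in a small open ball around $\ell_2^2$ in the two-dimensional Banach--Mazur compactum. Put $X=(\bigoplus_kP_k)_2$.

For each $K\in\Age(X)$ we have
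\begin{equation}\label{eq:ranktwo}
\|x\|^2=\int\nu(x)^2\,d\mu(\nu)\qquad(x\in K),
\end{equation}
where $\mu$ is a finite measure on the set of seminorms $\nu$ on $K$ with $\dim(K/\ker\nu)\le2$, normalized by $\sum_j\nu(e_j)^2=1$ for a fixed basis $(e_j)$. Indeed, this is clear for subspaces of $X$, and it passes to limits because that set of seminorms is compact. If $P\subseteq K$ is a polygonal plane, Lemma~\ref{lem:poly} shows that for almost every $\nu$, either $\nu|_P=0$ or $K/\ker\nu$ is isometric to $P$.

Suppose that $F$, $\phi$ and $\delta\le1/3$ witness (GAP) for $E=\R$ and $\eps=1/3$. There are $m$ and $\psi_1\in\Emb_{\delta/2}(F,G_1)$, where $G_1=P_1\oplus_2\dots\oplus_2P_m$. The Banach--Mazur compactum has no isolated points. We can therefore choose distinct indices $k_1,\dots,k_m$ such that $P_{k_j}$ is very close to $P_j$ but is not isometric to any of $P_1,\dots,P_m$. With $G_2=P_{k_1}\oplus_2\dots\oplus_2P_{k_m}$, we obtain $\psi_2\in\Emb_\delta(F,G_2)$.

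Let $K\in\Age(X)$ and $\iota_j\in\Emb(G_j,K)$ be arbitrary. By the preceding observation, almost every $\nu$ in \eqref{eq:ranktwo} vanishes on $\iota_1(G_1)$ or on $\iota_2(G_2)$. Hence $\|\iota_1x-\iota_2y\|^2=\|x\|^2+\|y\|^2$ for all $x\in G_1$ and $y\in G_2$. In particular
\[
\|\iota_1\psi_1\phi-\iota_2\psi_2\phi\|\ge e^{-2/3}>1/3,
\]
a contradiction.
\end{proof}

\section{Open questions}

\begin{question}
Is $X_\bp$ cofinally Fra\"iss\'e for every reduced word $\bp$?
\end{question}

This is true for words of length at most two \cite{CRD}. We have not proved it for longer words, since our argument needs arbitrarily many disjoint vectors and gives no exact rigidity for a fixed finite-dimensional sublattice. A negative answer would give an $\omega$-categorical example for Theorem~\ref{thm:renorm}(2). The example above has a compact isometry group and is not $\omega$-categorical.

\begin{question}
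For which guarded Fra\"iss\'e spaces $X$ is $L_p(X)$ guarded Fra\"iss\'e?
\end{question}

Theorems~\ref{thm:words} and~\ref{thm:fd} answer this for iterated Lebesgue spaces and for finite-dimensional spaces. We do not have a criterion for arbitrary $X$. A natural next case is $X=L_q(E)$ with $E$ finite-dimensional, where the isometry group need not have dense orbits on the sphere.

\end{document}
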